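\documentclass[a4paper,12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\negl}{\mathrm{negl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Uniqueness in the time domain for fully anisotropic elastic media that are not analytic in depth}
\author{Claude}
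\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the density and of all 21 elastic moduli from the local Dirichlet-to-Neumann or Neumann-to-Dirichlet map of the elastic wave equation on a finite time interval. We prove uniqueness for media that are real analytic along a given family of curved layers and only piecewise $C^2$ across them, with jumps at unknown depths. No material symmetry, genericity, smallness, convexity or curvature is assumed, and the wave speeds may cross or coincide. Such media are not fixed by their Taylor series at the interfaces. We determine them in the interior by means of a Volterra inequality, which comes from a Cauchy integral in the frequency.
\end{abstract}

{\bf Keywords.} Inverse boundary value problem; uniqueness; anisotropic elasticity; layered media.

{\bf MSC(2020):} 35R30, 35L53, 74J25

\section{Introduction}

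The displacements and tractions that can be observed on the surface of an elastic body depend on its density and its elastic tensor. The inverse boundary value problem asks whether this dependence is injective. Rocks and composites are anisotropic, so in general there are 22 unknown functions.

For scalar wave equations the question is answered by the Boundary Control method \cite{BK}, which relies on there being one propagation speed. For isotropic elasticity, smooth coefficients were first recovered under conditions on the rays \cite{Ra,SUV}. See \cite{DDDZ} for a recent finite time result and \cite{OAI} for the static problem.

Much less is known for anisotropic media. De Hoop, Nakamura and Zhai \cite{HNZ} recovered piecewise analytic media that are transversely isotropic or orthorhombic with known orientation, and piecewise constant media of general anisotropy whose interfaces have curved portions. C\^arstea, Nakamura and Oksanen \cite{CNO}, whose paper is our starting point, treated the latter class with both types of boundary data, and reached a depth that grows with the observation time. More recently, Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} determined the boundary values for generic pairs of media. Lassas, Ma, Oksanen, Salo and Zhai \cite{LMOSZ} solved the problem linearized at a homogeneous isotropic medium.

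In \cite{HNZ,CNO} the coefficients in a subdomain are fixed by their Taylor series at one point of its boundary. The proofs alternate a boundary determination with a continuation of the data through the subdomain just found. This scheme cannot treat a medium that varies with depth in a non-analytic way, although that is the basic model of seismology. Media depending on depth alone have been studied under isotropy \cite{Co,BHN} and for special kinds of anisotropy \cite{SY,Ka}. Romanov \cite{Ro} studied multidimensional hyperbolic inverse problems in classes of coefficients that are analytic in some of the variables, and the class we use is of his type.

We prove that \emph{every medium which is analytic along the layers and piecewise $C^2$ in depth is determined, within this class, by local measurements in finite time}. To our knowledge this is new for general anisotropy even when the coefficients depend on depth alone.

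The idea is the following. Let $\tau$ be the Laplace variable and fix a depth $s$. The difference of the impedances of the two media below this depth is holomorphic for $\re\tau>0$. The corresponding difference for the parts above it is holomorphic for $\re\tau<0$. For waves near normal incidence the two functions have the same limit at infinity, and this limit controls the difference of the coefficients at depth $s$. A $C^2$ medium reflects only a fraction $O(1/\tau)$ of a wave. Together with the equality of the data, this bounds the jump between the two functions by the difference of the coefficients at smaller depths. Cauchy's formula then gives a Volterra inequality. The argument is a quantitative relative of the Liouville arguments of one-dimensional inverse spectral theory, such as \cite{Be}. Lateral analyticity keeps the waves away from glancing and evanescent directions, up to exponentially small errors. The three wave modes are never separated from each other, which is why no condition on the slowness surface appears.

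The main results are stated below. Section \ref{boundary} shows that the impedance determines the coefficients at a point. Section \ref{inner} contains the interior determination, and Section \ref{proof} completes the proofs. Appendix \ref{app} collects the facts on analytic functions that we use.

\subsection{Preliminaries}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, with points $y$, and let $\Sigma\subset\pr\Omega$ be open. A \emph{medium} is a pair of real, bounded, measurable functions $\rho$ and $\cc=(C_{ijkl})$ such that, for some $\lambda>0$ and all symmetric matrices $e$,
\begin{equation}
C_{ijkl}=C_{ijlk}=C_{klij},\qquad e:(\cc:e)\ge\lambda|e|^2,\qquad\rho\ge\lambda.
\end{equation}
The products $\cdot$ and $:$ are bilinear, also for complex arguments. For vectors $\xi,\eta$ we define the matrix $\cc(\xi,\eta)_{ik}=\sum_{j,l}C_{ijkl}\xi_j\eta_l$.

Let $B_a\subset\R^2$ be the disc of radius $a$ about $0$. A \emph{column} is a set $D=\Psi(B_1\times(0,\ell))\subset\Omega$, where $\Psi$ is a real analytic diffeomorphism defined near $\overline B_1\times[0,\ell]$ and $\Psi(\overline B_1\times\{0\})\subset\Sigma$. We write $(x,r)=\Psi^{-1}(y)$, call $r$ the depth, and put $D_s=\Psi(B_1\times(0,s))$.

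A medium is \emph{layered in $D$} if, for some open set $\mathcal O\subset\mathbb C^2$ containing $\overline B_1$,
\begin{itemize}
\item[(a)] $r\mapsto(\rho,\cc)\circ\Psi(\cdot,r)$ is a bounded map from $[0,\ell)$ into the bounded holomorphic functions on $\mathcal O$;
\item[(b)] for each $r_0\in[0,\ell)$ this map is $C^2$ on some interval $[r_0,r_0+a]$.
\end{itemize}
This includes piecewise $C^2$ dependence on depth, with jumps. Outside $D$ the medium is only required to be bounded and measurable.

\subsection{The forward problem and local boundary data}

We consider
\begin{equation}\label{wave}
\rho\,\pr_t^2u=\operatorname{div}(\cc:\nabla u)\ \text{ in }(0,T)\times\Omega,\qquad(u,\pr_tu)|_{t=0}=0.
\end{equation}
The DN map $\Lambda^{T,\Sigma}_{\rho,\cc}$ takes a boundary displacement supported in $\Sigma$ to the traction on $(0,T)\times\Sigma$. The ND map $\Phi^{T,\Sigma}_{\rho,\cc}$ takes a traction supported in $\Sigma$ to the displacement on $(0,T)\times\Sigma$. See \cite[Section 1.2]{CNO} for their mapping properties. Two media $(\rho_j,\cc_j)$, $j=1,2$, \emph{have the same data up to time $T$} if their DN maps agree or their ND maps agree.

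We work with the Laplace transform of \eqref{wave}, that is, with the form
\[
\EE(u,v)=\int(\cc:\nabla u):\nabla v+\tau^2\rho\,u\cdot v\dd y.
\]
It satisfies
\begin{equation}\label{coercive}
\re\big(\bar\tau\,\EE(u,\bar u)\big)=\re\tau\int(\cc:\nabla u):\nabla\bar u+|\tau|^2\rho|u|^2\dd y.
\end{equation}
By Korn's inequality, the Dirichlet and Neumann problems for $\EE$ are well posed for $\re\tau\ge1$, with bounds polynomial in $|\tau|$. We regard their DN and ND maps $\Lambda(\tau)$ and $\Phi(\tau)$ as symmetric bilinear forms.

A holomorphic family of bilinear forms will be called \emph{$T$-small} if its norm is at most $C|\tau|^ne^{-T\re\tau}$ for $\re\tau\ge1$ and some $C,n$. The response to the boundary datum $t^4h(y)$ grows polynomially in $t$, and its Laplace transform is $24\tau^{-5}$ times the response to $h$. By Lemma \ref{PL}, equality of the data up to time $T$ therefore implies that $\Lambda_1-\Lambda_2$, respectively $\Phi_1-\Phi_2$, is $T$-small on data supported in any fixed compact subset of $\Sigma$.

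\subsection{Main results}

\begin{thm}\label{main}
Let $(\rho_1,\cc_1)$ and $(\rho_2,\cc_2)$ be layered in a column $D$.
\begin{itemize}
\item[(i)] If they have the same data up to some time $T>0$, then they coincide in $D_s$ for some $s>0$.
\item[(ii)] For each $s\in(0,\ell)$ there is $T(s)<\infty$ such that, if they have the same data up to time $T(s)$, then
\[
\rho_1=\rho_2,\qquad\cc_1=\cc_2\qquad\text{in }D_s.
\]
\end{itemize}
The time $T(s)$ depends only on $\Omega,\Psi,s,\lambda,\mathcal O$ and the bound in {\rm(a)}.
\end{thm}

The column may be arbitrarily thin. It nevertheless determines every layer that it meets.

\begin{thm}\label{region}
In the situation of Theorem \ref{main}(ii), let $\mathcal U\subset\Omega$ be a union of connected real analytic surfaces $\Gamma_r\supset\Psi(B_1\times\{r\})$, $0<r<s$, along which both media are real analytic. Then the media coincide in $\mathcal U$.

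In particular, let $\Omega$ be a ball centered at $0$, and consider media whose components are finite sums of terms $c(|y|)\,h(y/|y|)$, with $c$ piecewise $C^2$ and $h$ real analytic. Within this class, the data on any nonempty open set $\Sigma$ for all times determine the medium in $\Omega$.
\end{thm}

\begin{remark}
The second statement covers anisotropic Earth models given by finitely many spherical harmonics with piecewise $C^2$ radial profiles. No Herglotz condition is needed, so there may be trapped rays and low velocity zones.
\end{remark}

\begin{remark}
Suppose that two media are piecewise analytic up to their interfaces. Let an embedded analytic arc start on $\Sigma$ and cross $\Sigma$ and the interfaces of both media transversally, at finitely many points where their union is an analytic surface. In coordinates where the arc is the $r$-axis, these surfaces are graphs $r=g_k(x)$. Let $l_k$ be the Lagrange polynomials for the nodes $g_k(0)$. For small $x$, the map $(x,r)\mapsto(x,r+\sum_k(g_k(x)-g_k(0))l_k(r))$ defines a column in which both media are layered. So the curvature conditions of \cite{HNZ,CNO} are not needed for analytic interfaces.
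\end{remark}

\begin{remark}
The two media are assumed to be layered with respect to the same $\Psi$, and our $T(s)$ is not optimal. We do not settle the case of coefficients that are merely smooth in all three variables.
\end{remark}

\section{Boundary determination}\label{boundary}

In the coordinates $(\vartheta^1,\vartheta^2,\vartheta^3)=(x,r)$, and with Cartesian components of $u$, the transformed equation reads
\begin{equation}\label{chart}
\pr_k(A^{kl}\pr_lu)=\tau^2\varrho u,\qquad A^{kl}=|\det D\Psi|\,\cc(\nabla\vartheta^k,\nabla\vartheta^l),\quad\varrho=|\det D\Psi|\,\rho.
\end{equation}
Repeated indices are summed, Latin ones over $1,2,3$ and Greek ones over $1,2$. For two media we put
\[
\delta(x,r)=|\varrho_1-\varrho_2|+\sum_{k,l}|A_1^{kl}-A_2^{kl}|.
\]

We recall the surface impedance; see \cite{Ta,MF} and \cite[Section 4]{HNZ}. Let $(\rho,\cc)$ be constant and $\nu\ne0$. Define $\NN=(\rho,N_1,N_2,N_3)$ by
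\[
N_2=\cc(\nu,\nu)^{-1},\quad N_1(\xi)=N_2\cc(\nu,\xi),\quad N_3(\xi)=\cc(\xi,\xi)-\cc(\xi,\nu)N_2\cc(\nu,\xi).
\]
Then $N_3(\xi+t\nu)=N_3(\xi)$. The symmetry $\cc(\xi,\eta)\eta'=\cc(\xi,\eta')\eta$ gives
\begin{equation}\label{minor}
N_1(\xi)\eta=N_1(\eta)\xi,\qquad N_1(\xi)\nu=\xi,\qquad N_3(\xi)\nu=0.
\end{equation}
The medium is a smooth function of $\NN$. Indeed, $\NN$ gives $\cc(\xi,\xi)_{ik}=\Gamma_{ik,jl}\xi_j\xi_l$ with $\Gamma$ symmetric in $j,l$, and $C_{ijkl}=\Gamma_{ik,jl}+\Gamma_{jk,il}-\Gamma_{ij,kl}$.

Let $\tau\ge0$ and $\xi\in\R^3$, with $\xi\not\parallel\nu$ if $\tau=0$. The solutions of $\operatorname{div}(\cc:\nabla u)=\tau^2\rho u$ of the form $e^{i\xi\cdot y}U(\nu\cdot y)$, with $U$ decaying at $+\infty$, satisfy $(\cc:\nabla u)\nu=-Zu$. The matrix $Z=Z(\tau,\xi)$ is Hermitian and positive definite. It is real analytic, homogeneous of degree one, and depends on $\xi$ only modulo $\nu$. It satisfies $Z(\tau,-\xi)=Z(\tau,\xi)^T$ and the Riccati equation
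\begin{equation}\label{riccati}
\Ric(\NN;Z,\tau,\xi):=ZN_2Z+i\big(ZN_1(\xi)-N_1(\xi)^TZ\big)-N_3(\xi)-\rho\tau^2I=0.
\end{equation}
In particular $Z_0:=Z(1,0)=\rho^{1/2}N_2^{-1/2}$. Note that $\Ric$ is linear in $\NN$. These are the variables in which fine layers are averaged \cite{Ba,SM}.

At a point $(x,r)$ we apply this to $|\det D\Psi|(\rho,\cc)$ and $\nu=\nabla r$. For small $p\in\R^2$ we define, by analytic continuation,
\[
\zeta(x,r,p)=Z(1,ip_\alpha\nabla x^\alpha).
\]

\begin{prop}\label{pointwise}
Let two media be layered in $D$, let $r_0\in[0,\ell)$ and let $\epsilon>0$ be small. There are finitely many $p^{(k)}\in B_\epsilon$ and a constant $C$ such that, for $(x,r)$ near $(0,r_0)$ with $r\ge r_0$,
\[
\delta(x,r)\le C\sum_k|\zeta_1(x,r,p^{(k)})-\zeta_2(x,r,p^{(k)})|.
\]
\end{prop}

The difference of the quadruples of two media lies in the finite dimensional space $\mathcal V_\nu$ of real quadruples $\dot\NN$, with $\dot N_1$ linear and $\dot N_3$ quadratic in $\xi$, such that
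\[
\dot N_1(\xi)\eta=\dot N_1(\eta)\xi,\quad\dot N_1(\xi)\nu=\dot N_3(\xi)\nu=0,\quad\dot N_3(\xi+t\nu)=\dot N_3(\xi).
\]

\begin{lem}\label{algebra}
If $\dot\NN\in\mathcal V_\nu$ and $\Ric(\dot\NN;Z(\tau,\xi),\tau,\xi)=0$ for all $\tau,\xi$, then $\dot\NN=0$.
\end{lem}
\begin{proof}
Taking $\xi=0$ gives $\dot N_2=cN_2$ with $c=\dot\rho/\rho$. We subtract $c$ times \eqref{riccati} and put $X=\dot N_1-cN_1$. Then
\begin{equation}\label{commute}
i\big(ZX(\xi)-X(\xi)^TZ\big)=\dot N_3(\xi)-cN_3(\xi),\qquad X(\xi)\nu=-c\xi,
\end{equation}
and the right side of the first identity annihilates $\nu$.

Let $\tau=0$ and $\xi\not\parallel\nu$. Evaluating \eqref{riccati} on the pair $\nu,\nu$ and using \eqref{minor}, we find
\begin{equation}\label{sign}
2\im(\xi\cdot Z\nu)=-N_2Z\nu\cdot\overline{Z\nu}<0.
\end{equation}
The same evaluation of \eqref{commute} gives $c\im(\xi\cdot Z\nu)=0$. So $c=0$, and applying \eqref{commute} to $\nu$ gives $X(\xi)^TZ\nu=0$.

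Next we divide \eqref{commute} by $\tau$ and let $\tau\to\infty$. This shows that $Z_0X(\xi)$ is symmetric. Hence the trilinear form $Z_0X(\xi)\eta\cdot\eta'$ is totally symmetric. If $X\ne0$, the associated cubic form has a maximum $m>0$ on the ellipsoid $Z_0\xi\cdot\xi=1$. At a maximum point $X(\xi)\xi=m\xi$, and $\xi\not\parallel\nu$ because $X(\nu)\nu=0$. Then
\[
0=\xi\cdot X(\xi)^TZ(0,\xi)\nu=m\,\xi\cdot Z(0,\xi)\nu,
\]
which contradicts \eqref{sign}. Thus $X=0$, and \eqref{commute} gives $\dot N_3=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
Write $\Ric_p(\NN;\zeta)=\Ric(\NN;\zeta,1,ip_\alpha\nabla x^\alpha)$. Suppose that, at the point $(0,r_0)$, some $\dot\NN\in\mathcal V_\nu$ satisfies $\Ric_p(\dot\NN;\zeta_1(p))=0$ for all $p\in B_\epsilon$. By analytic continuation, homogeneity and continuity at $\tau=0$, it satisfies the hypothesis of Lemma \ref{algebra}, so it vanishes. Since $\mathcal V_\nu$ is finite dimensional, finitely many values $p^{(k)}$ suffice for this conclusion. By compactness of the unit sphere,
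\[
|\dot\NN|\le C\sum_k|\Ric_{p^{(k)}}(\dot\NN;\zeta_1(p^{(k)}))|,\qquad\dot\NN\in\mathcal V_\nu,
\]
at all nearby points with $r\ge r_0$. Take $\dot\NN=\NN^{(1)}-\NN^{(2)}$, the difference for the two media. By \eqref{riccati},
\[
\Ric_p(\dot\NN;\zeta_1)=\Ric_p(\NN^{(2)};\zeta_2)-\Ric_p(\NN^{(2)};\zeta_1)=O(|\zeta_1-\zeta_2|).
\]
Finally, $\delta\le C|\dot\NN|$.
\end{proof}

\section{Interior determination}\label{inner}

Let two media be layered in $D$. Fix $r_0\in[0,\ell)$ and translate the depth so that $r_0=0$. For a small $a>0$, choose a smooth map $\pi:\R^2\to B_a$ that has bounded derivatives and is the identity on $B_{a/2}$. We define \emph{model coefficients} on $\R^2\times\R$ by evaluating $\varrho_j,A_j^{kl}$ at $(\pi(x),\min\{\max\{r,0\},a\})$, and we keep the same notation for them.

The model coefficients are smooth in $x$ and extend holomorphically near $\overline B_{a/4}$. In $r$ they are continuous, $C^2$ on $[0,a]$ and constant on either side of it. They are uniformly close to their values at the origin. By the Fourier transform, $\int A_j^{kl}\pr_lv\cdot\pr_k\bar v\ge c\|\nabla v\|_{L^2}^2$ on $H^1(\R^3)$. Let $\Lambda_j^+(\tau)$ be the DN form of the model equation \eqref{chart} in $\{r>0\}$.

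\begin{prop}\label{local}
Let $a$ be small enough. Suppose that, for some $a',T'>0$, the form $\Lambda_1^+-\Lambda_2^+$ is $T'$-small on $C_0^\infty(B_{a'})$ with the $H^{1/2}$ norm. Then $\delta=0$ near the origin.
\end{prop}

The proof occupies this section. We choose constants in the following order. First $a$ and $\epsilon$ are small, and $p$ is one of the vectors $p^{(k)}$ of Proposition \ref{pointwise}. Then $b$ is so small that this proposition applies in $B_b$ for small $r\ge0$, that $6b<\min\{a/4,a'\}$, and that $20b\epsilon<T'$. Then $M$ and $K$ are large, in that order. The parameter $L$ tends to infinity, and
\[
\gamma=KL,\qquad R\ge\gamma,\qquad R\le|\tau|\le3R,\qquad0\le s\le s_0,
\]
where $s_0>0$ is small. All constants are independent of $L,R,\tau,s$ and of the point $x_0$ introduced below, and they are not affected by decreasing $s_0$. A quantity is \emph{moderate} if it is bounded by $CR^ne^{CLs}$. It is \emph{negligible}, written $\negl$, if it is bounded by $CR^ne^{CLs}e^{-cL}$ with $c>0$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote the norm and the Hermitian product of $L^2(\R^2)$.

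\subsection{A first order system}

Let $\psi$ be smooth and bounded with all its derivatives, with $\psi=x\cdot x$ on $B_{a/2}$ and $\psi\ge\min\{|x|^2,a^2/4\}$. For the two media we use the phases
\[
\varphi_1=\tau p\cdot x+L\psi,\qquad\varphi_2=-\tau p\cdot x+L\psi.
\]
We drop the index $j$ in statements that hold for each medium. Put
\[
N_2=(A^{33})^{-1},\qquad N_1^\alpha=N_2A^{3\alpha},\qquad N_3^{\alpha\beta}=A^{\alpha\beta}-A^{\alpha3}N_2A^{3\beta},
\]
\[
Y=(v,w)=e^{\varphi}(u,\tau^{-1}A^{3l}\pr_lu),\qquad\PP_\alpha=\tau^{-1}(\pr_\alpha-\pr_\alpha\varphi).
\]
With $'=\pr_r$, equation \eqref{chart} becomes
\begin{equation}\label{system}
Y'=\tau\HH Y,\qquad\HH=J\MM,
\end{equation}
where
\[
J=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
\MM=\begin{pmatrix}\varrho-\PP_\alpha N_3^{\alpha\beta}\PP_\beta&-\PP_\alpha(N_1^\alpha)^T\\-N_1^\alpha\PP_\alpha&N_2\end{pmatrix}.
\]
For solutions $Y_1,Y_2$ in the two media, define
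\[
W(Y_1,Y_2)=\int e^{-2L\psi}(v_1\cdot w_2-w_1\cdot v_2)\dd x.
\]
Integration by parts in $x$ gives
\begin{equation}\label{green}
\frac{\mathrm d}{\mathrm dr}W(Y_1,Y_2)=\tau\mathcal B_r(Y_1,Y_2),
\end{equation}
where, with a dot denoting the difference of the coefficients of the two media,
\begin{multline*}
\mathcal B_r=\int e^{-2L\psi}\big(\dot N_2w_1\cdot w_2-\dot N_1^\alpha\PP_\alpha v_1\cdot w_2-w_1\cdot\dot N_1^\alpha\PP_\alpha v_2\\
-\dot\varrho\,v_1\cdot v_2-\dot N_3^{\alpha\beta}\PP_\beta v_1\cdot\PP_\alpha v_2\big)\dd x.
\end{multline*}
Here $\PP v_j$ is formed with $\varphi_j$. Writing $|Y|_1=\|Y\|+\|\PP v\|$, we have
\begin{equation}\label{Bbound}
|\mathcal B_r(Y_1,Y_2)|\le Cf(r)|Y_1|_1|Y_2|_1,\qquad f(r):=\sup_xe^{-2L\psi(x)}\delta(x,r).
\end{equation}
If the equations hold with sources $g_j$, then $W(g_1,Y_2)+W(Y_1,g_2)$ is added to the right side of \eqref{green}.

Let $E_\kappa$ be the Fourier projection onto $\{|\xi|\le\kappa\}$ in $L^2(\R^2)$. We define the bounded operators $\PP^R,\MM_R,\HH_R$ by replacing $\pr_\alpha$ with $\pr_\alpha E_{\epsilon R}$ in $\PP_\alpha$. They are holomorphic in $\tau$. Put $q_\alpha=N_3^{\alpha\beta}\PP_\beta v+(N_1^\alpha)^Tw$. Since $\HH Y$ involves $\PP$ only through $\PP v$ and $\PP q$,
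\begin{equation}\label{trunc}
\|(\HH-\HH_R)Y\|+\|(\PP-\PP^R)v\|\le C\|(1-E_{\epsilon R})(v,q)\|_{H^1}.
\end{equation}

We have $\|\PP^R\|\le2\epsilon+C/K$. So $\MM_R$ is close in norm to the positive matrix $\MM^0=\operatorname{diag}(\varrho,N_2)(0,0)$. Moreover $\|\MM_R-\MM_R^*\|\le C(\epsilon|\re\tau|+L)/|\tau|$, because the same holds for $\PP^R$. It follows that
\begin{equation}\label{dissip}
\begin{aligned}
|\re\la\tau\MM_RY,Y\ra|&\le C\gamma\|Y\|^2&&\text{if }|\re\tau|\le\gamma,\\
\pm\re\la\tau\MM_RY,Y\ra&\ge c\gamma\|Y\|^2&&\text{if }\pm\re\tau\ge\gamma.
\end{aligned}
\end{equation}
The matrix $J\MM^0$ has three positive and three negative eigenvalues. Let $\Pi=\Pi(r)$ be the Riesz projection of $\HH_R$ for a fixed contour around the positive ones. It is close to the projection of $J\MM^0$, which is $\frac12\left(\begin{smallmatrix}I&Z_0^{-1}\\Z_0&I\end{smallmatrix}\right)$. Hence the form $\la J\cdot,\cdot\ra$ is uniformly positive on the range of $\Pi$ and uniformly negative on its kernel. Also, the block $\Pi_{22}$ has a bounded inverse.

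Put $I_+=(s,\infty)$ and $I_-=(-\infty,s)$. In the next lemma $\|g\|_2$ is the $L^2$ norm in both $x$ and $r$.

\begin{lem}\label{ode}
Suppose that $Y'=\tau\HH_RY+g$.
\begin{itemize}
\item[(i)] If $|\re\tau|\le\gamma$ and the equation holds on $[0,s]$, then
\[
\|Y(r)\|\le Ce^{C\gamma(s-r)}(\|Y(s)\|+\|g\|_2).
\]
\item[(ii)] If $\pm\re\tau\ge\gamma$ and $Y\in H^1(I_\pm;L^2)$, then
\[
\|\Pi(s)Y(s)\|\le C(R^{-1}\|Y(s)\|+\|g\|_2).
\]
\end{itemize}
\end{lem}
\begin{proof}
If $V'=\tau\HH_RV+g$, then
\begin{equation}\label{flux}
\la JV,V\ra'=2\re\la\tau\MM_RV,V\ra+2\re\la Jg,V\ra.
\end{equation}
For (i), note that $V_+=\Pi Y$ and $V_-=Y-\Pi Y$ solve the same equation as $Y$, with sources $O(\|Y\|+\|g\|)$. The quantity $\la JV_+,V_+\ra-\la JV_-,V_-\ra$ is comparable to $\|Y\|^2$. The claim follows from \eqref{flux}, \eqref{dissip} and Gronwall's inequality.

For (ii) we take the upper sign. The other case follows on changing the signs of $r$ and $\tau$. Put
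\[
X=\frac1{2\pi i}\oint(z-\HH_R)^{-1}[\Pi,\Pi'](z-\HH_R)^{-1}\dd z.
\]
Then $[\HH_R,X]=[\Pi,[\Pi,\Pi']]=\Pi'$. The function $X$ is $C^1$ on $[0,a]$ with uniform bounds, and vanishes elsewhere. So $V=(\Pi+\tau^{-1}X)Y$ satisfies
\[
V'=\tau\HH_RV+\tau^{-1}X'Y+(\Pi+\tau^{-1}X)g,
\]
apart from jumps of size $O(\|Y\|/R)$ at $r=0$ and $r=a$. Let $m_Y$ and $m_V$ be the suprema of $\|Y\|$ and $\|V\|$ on $I_+$. We integrate \eqref{flux} from $r$ to $\infty$, using \eqref{dissip} to absorb the term with $g$. This gives
\[
\la JV,V\ra(r)\le C(R^{-1}m_Ym_V+\|g\|_2^2).
\]
Since $\|V-\Pi Y\|\le Cm_Y/R$, the left side is at least $c\|V\|^2-Cm_Y^2/R^2$. Hence
\begin{equation}\label{up}
\sup_{I_+}\|\Pi Y\|\le C(m_Y/R+\|g\|_2).
\end{equation}
Integrating \eqref{flux} for $Y$ from $s$ to $r$ gives
\[
c\|Y(r)\|^2-C\|\Pi Y(r)\|^2\le-\la JY,Y\ra(r)\le\|Y(s)\|^2+C\|g\|_2^2.
\]
With \eqref{up} and $R$ large, this yields $m_Y\le C(\|Y(s)\|+\|g\|_2)$. Now (ii) follows from \eqref{up}.
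\end{proof}

\subsection{Waves near normal incidence}

We first continue Cauchy data upwards from the depth $s$. Below, $\epsilon'$ is a sufficiently small absolute multiple of $\epsilon$.

\begin{lem}\label{sideways}
For $|\re\tau|\le\gamma$ there is a linear map $S_R$, holomorphic in $\tau$, with the following properties. If $\|Y_*\|\le1$, then $Y=S_RY_*$ is a function on $\R^2\times[0,s]$, smooth in $x$ and supported in $B_{5b}$, such that
\begin{itemize}
\item[(i)] $Y'-\tau\HH Y$ and $(1-E_{\epsilon R})(v,q)$ are negligible in $H^1(\R^2)$, uniformly in $r$;
\item[(ii)] $|Y(r)|_1\le Ce^{C\gamma(s-r)}$, and each Sobolev norm of $Y(r)$ is moderate;
\item[(iii)] $\|Y(s)-Y_*\|\le\|(1-E_{\epsilon'R})Y_*\|+\|Y_*\|_{L^2(|x|>b)}+\negl$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\theta_R(z)=\frac R\pi\int_{B_{2b}}e^{-R(z-x)\cdot(z-x)}\dd x$. On $\R^2$ we have $0\le\theta_R\le1$, and on $B_b$ we have $1-\theta_R\le e^{-Rb^2}$. Also
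\[
|\theta_R(z)|\le\exp\big(R|\im z|^2-R\operatorname{dist}(\re z,B_{2b})^2\big).
\]
We prescribe at $r=s$ the entire function $\theta_RE_{\epsilon'R}Y_*$. Fix $d\le\epsilon'$ that is small compared with $b^2$. On polydiscs of radius $3d$ about points $x\in B_{5b}$, these data are bounded by $CRe^{30\epsilon'dR}$. If $|x|\ge3b$, the bound has the additional factor $e^{-Rb^2/2}$.

By \eqref{system}, the triple $(v,w,\PP v)$ satisfies a first order system of the type in Lemma \ref{ovs}, and this system preserves the relation between its first and third components. For small $s_0$ we obtain an exact solution $Y^e$ of \eqref{system} on $[0,s]$, holomorphic on the polydiscs of radius $d$. It is bounded there by $CR^ne^{31\epsilon'dR}$, and by $CR^ne^{-Rb^2/4}$ if $|x|\ge3b$.

We set $S_RY_*=\theta Y^e$, where $\theta\in C_0^\infty(B_{5b})$, $0\le\theta\le1$ and $\theta=1$ on $B_{4b}$. Then (iii) is clear, and $Y'-\tau\HH Y=O(e^{-cR})$. Lemma \ref{tail} applies to $Y$, to $q$ and to their $x$-derivatives, with the radius $d/2$. Their parts with $|\xi|>\epsilon R$ are therefore bounded by
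\[
CR^n\big(e^{31\epsilon'dR-c_0\epsilon dR/2}+e^{-Rb^2/4}\big)=O(e^{-cR}),
\]
by the choice of $\epsilon'$. This proves (i). By \eqref{trunc}, $Y$ solves the truncated system with a source $O(e^{-cR})$. Lemma \ref{ode}(i) and the same bound on the high frequencies give (ii).
\end{proof}

Next we choose the Dirichlet data. Let $\chi_0\ne0$ be a real Schwartz function with Fourier support in $B_1$. For $x_0\in B_{b/4}$ put
\[
\chi(x)=c_L\,e^{-L(x-x_0)\cdot(x-x_0)}\chi_0(ML(x-x_0)),\qquad\|\chi\|=1.
\]
Then $c_L$ is comparable to $ML$, and $\|\nabla\chi\|\le CML$. Let $e_1,e_2\in\R^3$ be unit vectors. We use three kinds of Cauchy data at $r=s$, each with first component $\chi e_j$.

For the first, put
\[
Y_1^0=(\chi e_1,-\chi\zeta_1(x,s,p)e_1),\qquad Y_2^0=(\chi e_2,-\chi\zeta_2(x,s,-p)e_2).
\]
The second is $Y_j^R=(\chi e_j,-\Pi_{22}^{-1}\Pi_{21}\chi e_j)$, which is bounded and holomorphic in $\tau$. By its definition,
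\begin{equation}\label{transversal}
\|Y-Y_j^R\|\le C\|\Pi(s)Y\|\qquad\text{whenever }Y=(\chi e_j,w).
\end{equation}
For the third, let $\pm\re\tau\ge\gamma$, and let $Y_j^\pm$ be the solution of \eqref{system} on $I_\pm$ with $v\in H^1$ and $v(s)=\chi e_j$.

This solution exists for the following reason. Put $\mathsf Dv=(v,R^{-1}\nabla v)$, where $\nabla$ includes $\pr_r$. The function $v$ is governed by the form $\mathsf b(v,\tilde v)=\tau^{-2}\EE(e^{-\varphi}v,e^\varphi\tilde v)$. After the unitary factor $e^{i\im\varphi}$ is removed, $\mathsf b(v,\bar v)$ differs from $\tau^{-2}\EE(v,\bar v)$ by at most $CR^{-1}\sup|\nabla\re\varphi|\,\|\mathsf Dv\|_2^2$. Since $|\nabla\re\varphi|\le(\epsilon+C/K)|\re\tau|$, \eqref{coercive} gives
\begin{equation}\label{weighted}
|\mathsf b(v,\bar v)|\ge c\,|\re\tau|R^{-1}\|\mathsf Dv\|_2^2,\qquad v\in H_0^1.
\end{equation}
So $Y_j^\pm$ exists, is holomorphic in $\tau$ and does not depend on $R$. Differentiating the equation in $x$ shows that $Y_j^\pm$ and $(Y_j^\pm)'$ are moderate in $L^2(I_\pm;H^m)$ for each $m$.

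\begin{lem}\label{true}
We have $\|Y^0-Y^R\|\le CL/R$. For $\pm\re\tau\ge\gamma$, the solution $Y=Y^\pm$ has the following properties.
\begin{itemize}
\item[(i)] $(1-E_{\epsilon'R})(v,q)$ is negligible in $L^2(I_\pm;H^1)$.
\item[(ii)] $\|(1-E_{\epsilon'R})Y(s)\|$ and $\|Y(s)\|_{L^2(|x|>b)}$ are negligible.
\item[(iii)] $\|Y(s)-Y^R\|\le C/R+\negl$.
\end{itemize}
\end{lem}
\begin{proof}
Let $H(x)$ be the matrix obtained from $\HH$ at $r=s$ on replacing $\PP$ by $-p$ if $j=1$, and by $p$ if $j=2$. By \eqref{riccati}, the graph of $-\zeta$ is invariant under $H$. It is close to the graph of $-Z_0$, so it is the negative spectral subspace. Hence the Riesz projection of $H$ annihilates $Y^0$. For any $V$,
\[
\|(\HH_R-H)V\|\le CR^{-1}(\|\nabla_xV\|+L\|V\|).
\]
We use this with $V=(z-H)^{-1}Y^0$ in the resolvent identity and find $\|\Pi Y^0\|\le CL/R$. The first claim follows from \eqref{transversal}.

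Let $\psi_1$ be smooth, with $0\le\psi_1\le b^2/32$, equal to $0$ on $B_{b/2}$ and to $b^2/32$ outside $B_{3b/4}$. Inequality \eqref{weighted} persists for the phase $\varphi+L\psi_1$, and $e^{L\psi_1}\chi$ is moderate. So $Y$ is negligible in $L^2$ on $\{|x|>3b/4\}\times I_\pm$. By interpolation, so is each of its $x$-derivatives.

Now we apply Lemma \ref{analytic}, with $U=\chi e_je^{-R|r-s|}$ and a cutoff $\omega(x)$ equal to one on $B_{5b}$. By \eqref{weighted} we may take the radius $d=c_1\gamma/R$, with $c_1$ small. For $|\im z|\le Cd$ we have $|\chi(z)|\le CLe^{CMLd}$, where the constant in the exponent does not depend on $K$. Lemma \ref{tail}, applied to $Y$, $q$ and their first $x$-derivatives, bounds the parts with $|\xi|>\epsilon'R$ by
\[
CR^ne^{CMLd-c_0\epsilon'dR/2}+\negl.
\]
As $R\ge KL$ and $K$ is large, the exponent is at most $-c\,dR=-cc_1\gamma$. This proves (i).

For a bounded operator $Q$ on $L^2(\R^2)$ we have $\|QY(s)\|^2\le2\|QY\|_2\|QY'\|_2$, which gives (ii). By (i) and \eqref{trunc}, Lemma \ref{ode}(ii) applies with a negligible source. Together with \eqref{transversal} it gives $\|Y(s)-Y^R\|\le CR^{-1}\|Y(s)\|+\negl$, and (iii) follows.
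\end{proof}

\subsection{The Volterra inequality}

We introduce three holomorphic functions of $\tau$ and a constant:
\begin{align*}
\FF^\pm(\tau)&=W(Y_1^\pm(s),Y_2^\pm(s)),&&\pm\re\tau\ge\gamma,\\
\FF_R(\tau)&=\tau\int_0^s\mathcal B_r(S_RY_1^R,S_RY_2^R)\dd r,&&|\re\tau|\le\gamma,\ R\le|\tau|\le3R,\\
\FF_\infty&=W(Y_1^0,Y_2^0).
\end{align*}
We also put $\II=\int_0^se^{C\gamma(s-r)}f(r)\dd r$, with a sufficiently large fixed $C$.

\begin{lem}\label{jumps}
Where the functions are defined,
\begin{gather}
|\FF^\pm-\FF_\infty|\le CL/R+\negl,\label{limit}\\
|\FF_R|\le CR\,\II,\qquad|\FF_R-\FF_{2R}|\le CL\,\II+\negl.\label{strip}
\end{gather}
On the line $\re\tau=\gamma$,
\begin{equation}\label{jump}
|\FF^+-\FF_R|\le C\,\II+\negl.
\end{equation}
If $\delta=0$ for $r\le0$, then \eqref{jump} also holds for $\FF^-$ on the line $\re\tau=-\gamma$.
\end{lem}
\begin{proof}
Lemma \ref{true} gives \eqref{limit}. The first bound in \eqref{strip} follows from \eqref{Bbound} and Lemma \ref{sideways}(ii).

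For the second bound, note that $\|(1-E_{\epsilon'R})Y^0\|\le CL/R$ and that $Y^0$ is negligible outside $B_b$. By Lemmas \ref{sideways} and \ref{true}, the values of $S_RY^R$ and $S_{2R}Y^{2R}$ at $r=s$ are both within $CL/R+\negl$ of $Y^0$. By \eqref{trunc}, both functions solve the system with $\HH_{2R}$ up to negligible sources. So Lemma \ref{ode}(i) and \eqref{trunc} give
\[
|S_RY^R-S_{2R}Y^{2R}|_1(r)\le CLR^{-1}e^{C\gamma(s-r)}+\negl.
\]
We insert this in \eqref{Bbound}.

To prove \eqref{jump} and its analogue for $\FF^-$, put $\hat Y_j=S_RY_j^\pm(s)$ on $[0,s]$. By Lemma \ref{true}(iii) and \eqref{Bbound}, it is enough to show that
\begin{equation}\label{repr}
\FF^\pm=\tau\int_0^s\mathcal B_r(\hat Y_1,\hat Y_2)\dd r+\negl.
\end{equation}
By Lemmas \ref{sideways}(iii) and \ref{true}(ii), $\hat Y_j(s)-Y_j^\pm(s)$ is negligible.

Take the lower sign. Both $\hat Y_j$ and $Y_j^-$ solve the truncated system on $[0,s]$ up to negligible sources. By Lemma \ref{ode}(i) and \eqref{trunc}, $|\hat Y_j-Y_j^-|_1$ is negligible in $L^2(0,s)$. Integrating \eqref{green} for $Y_1^-,Y_2^-$ over $I_-$ gives \eqref{repr}, because $\mathcal B_r=0$ for $r\le0$.

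Take the upper sign. Integrating \eqref{green} over $[0,s]$, we see that \eqref{repr} holds if $W(\hat Y_1,\hat Y_2)(0)$ is negligible. This is where the data enter. We extend $\hat Y_j$ by $Y_j^+$ to $r>s$. It then solves \eqref{system} on $(0,\infty)$, up to a negligible source and a negligible jump.

Put $h_j=e^{-\varphi_j}\hat v_j(0)\in C_0^\infty(B_{5b})$. Let $Y_2^\sharp$ come from the finite energy solution in medium 1 with Dirichlet datum $h_2$ at $r=0$, weighted with $\varphi_2$. Let $Y_1^\sharp$ come from the solution in medium 2 with datum $h_1$, weighted with $\varphi_1$. Since the data have compact support, these are the solutions provided by \eqref{weighted}, and they are moderate. For two solutions in the same medium, \eqref{green} holds with $\mathcal B_r=0$. So $W(\hat Y_1,Y_2^\sharp)(0)$ and $W(Y_1^\sharp,\hat Y_2)(0)$ are negligible, and therefore
\begin{align*}
W(\hat Y_1,\hat Y_2)(0)&=\int e^{-2L\psi}(w_1^\sharp\cdot\hat v_2-\hat v_1\cdot w_2^\sharp)\big|_{r=0}\dd x+\negl\\
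&=\tau^{-1}(\Lambda_1^+-\Lambda_2^+)(h_1,h_2)+\negl.
\end{align*}
The $H^{1/2}$ norm of $h_j$ is at most $e^{5b\epsilon\gamma}$ times a moderate quantity. Since $20b\epsilon<T'$, the hypothesis of Proposition \ref{local} makes the last expression negligible.
\end{proof}

\begin{lem}\label{recover}
If $M$ is large enough, then $f(s)\le C\sup|\FF_\infty|+Ce^{-cL}$, where the supremum is over $x_0,e_1,e_2$ and $p\in\{p^{(k)}\}$.
\end{lem}
\begin{proof}
Since $\zeta_2(-p)=\zeta_2(p)^T$, we have
\[
\FF_\infty=\int\Delta\chi^2\dd x,\qquad\Delta(x)=e^{-2L\psi}e_2\cdot(\zeta_1-\zeta_2)(x,s,p)e_1.
\]
Outside $B_{b/4}$, both $\Delta$ and $e^{-2L\psi}\delta$ are $O(e^{-cL})$. Put $m=\sup|\Delta|+e^{-L}$.

The function $\Delta$ is holomorphic and bounded by $Ce^{CL}$ on a fixed complex neighborhood of $\overline B_b$. By the two constants theorem, it is bounded by $Cm^{1-C/L}\le Cm$ within distance $1/L$ of $B_{b/2}$. So $|\nabla\Delta|\le CLm$ on $B_{b/2}$. Also $\int|x-x_0|\chi^2\dd x\le C/(ML)$. These constants do not depend on $M$. Hence
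\[
|\FF_\infty-\Delta(x_0)|\le Cm/M+O(e^{-cL}).
\]
For large $M$ we get $\sup|\Delta|\le2\sup|\FF_\infty|+O(e^{-cL})$. Proposition \ref{pointwise} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Choose $\mu>0$ and $s_0$ so small that the negligible terms in Lemma \ref{jumps} are $O(e^{-\mu L})$ for $R\le e^{\mu L}$. Let $R_*=2^m\gamma$ be the largest number of this form that does not exceed $e^{\mu L}$. Then $\log(R_*/\gamma)\le\mu L$.

First let $s=0$, so that $\II=\FF_R=0$. Using \eqref{limit} and \eqref{jump} at $\tau=\gamma+iR_*$, and then Lemma \ref{recover}, we obtain $f(0)\le Ce^{-cL}$. Letting $L\to\infty$ gives $\delta(x,0)=0$ for small $x$. By analyticity and the definition of the model coefficients, $\delta=0$ for all $x$ and all $r\le0$. So every part of Lemma \ref{jumps} is available.

Now let $0<s\le s_0$. We apply Cauchy's theorem to $\FF^\pm/\tau$ on the rectangles $\{\gamma\le\pm\re\tau\le R_*,\ |\im\tau|\le R_*\}$, and use \eqref{limit} on their three outer sides. This gives
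\begin{equation}\label{cauchy}
2\pi i\,\FF_\infty=\int_{\gamma-iR_*}^{\gamma+iR_*}\FF^+\frac{\mathrm d\tau}\tau-\int_{-\gamma-iR_*}^{-\gamma+iR_*}\FF^-\frac{\mathrm d\tau}\tau+O(e^{-\mu L/2}).
\end{equation}
Where $|\im\tau|\le\gamma$, we replace $\FF^\pm$ by $\FF_\gamma$. Where $R\le|\im\tau|\le2R$, with $R=2^k\gamma<R_*$, we replace it by $\FF_R$. By \eqref{jump}, the total error is at most
\[
C(1+\log(R_*/\gamma))(\II+e^{-\mu L})\le CL\,\II+Ce^{-\mu L/2}.
\]
By \eqref{strip}, the segments with $|\im\tau|\le\gamma$ contribute $O(\gamma\II)$.

On each rectangle $\{|\re\tau|\le\gamma,\ R\le\pm\im\tau\le2R\}$, Cauchy's theorem turns the integrals of $\FF_R/\tau$ over the two vertical sides into integrals over the two horizontal sides. These sides have length $2\gamma$. By \eqref{strip}, those at the heights $\pm\gamma$ and $\pm R_*$ contribute $O(\gamma\II)$. Each remaining side is shared by two rectangles, and its two contributions cancel up to $C(L\II+e^{-\mu L})\gamma/R$. Since $\sum_R\gamma/R\le2$, we conclude from \eqref{cauchy} that
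\[
|\FF_\infty|\le CL\,\II+Ce^{-\mu L/2}.
\]
With Lemma \ref{recover} this is the Volterra inequality
\[
f(s)\le CL\int_0^se^{CL(s-r)}f(r)\dd r+Ce^{-cL},\qquad0\le s\le s_0.
\]
Gronwall's inequality gives $f(s)\le Ce^{C'Ls-cL}$. Thus, for $x\in B_b$,
\[
\delta(x,s)\le C\exp\big(L(2|x|^2+C's-c)\big).
\]
If $|x|$ and $s$ are small, the right side tends to zero as $L\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{region}}\label{proof}

We return to the original media and the original depth variable. As in \cite{CNO}, the data are carried through the known region by means of Green's functions.

For small $a_0,b_0$, the cap $V_0=\Psi(B_{b_0}\times(-a_0,0))$ lies outside $\overline\Omega$. We attach it to $\Omega$ along its bottom face and fill it with one fixed homogeneous medium. In the enlarged domain we impose the Dirichlet condition if the DN maps agree, and the Neumann condition if the ND maps agree. Let $\EE_j$ be the form of the $j$th medium in this domain. Define the symmetric form $G_j(F,F')=F'(u_j)$, where $\EE_j(u_j,\cdot)=F$. We say that $G_1-G_2$ is $T$-small \emph{on $V$} if it is $T$-small on $H^1(V)'\times H^1(V)'$.

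\begin{lem}\label{cap}
If the media have the same data up to time $T$, then $G_1-G_2$ is $T$-small on $V_0$.
\end{lem}
\begin{proof}
Let $\EE_1(u,\cdot)=F$ and $\EE_2(u',\cdot)=F'$, with $F,F'\in H^1(V_0)'$. Then $(G_1-G_2)(F,F')=(\EE_2-\EE_1)(u,u')$. Only $\Omega$ contributes to the right side, and there $u$ and $u'$ solve homogeneous equations. In the Dirichlet case the right side is $\Lambda_2-\Lambda_1$ evaluated on their traces. In the Neumann case it is $\Phi_1-\Phi_2$ evaluated on their tractions. In each case these data are polynomially bounded and supported in the closure of the bottom face of the cap.
\end{proof}

\begin{lem}\label{continuation}
For $s<\ell$ there is $T(s)$, depending on the quantities listed in Theorem \ref{main}, with the following property. If the media have the same data up to time $T(s)$ and coincide in $D_{r_0}$, where $0\le r_0\le s$, then $G_1-G_2$ is $1$-small on $\Psi(B_{b_0/4}\times(-a_0/4,r_0))$.
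\end{lem}
\begin{proof}
Let the data agree up to time $T$, and let $\tau\ge1$ be real. Take a source $F$ which, in coordinates, is a polynomial in $x$ times an $L^2$ function of $r$ on $V_0$, and is zero elsewhere. Such sources span a dense subspace of $H^1(V_0)'$.

We apply Lemma \ref{analytic} with $R=\tau$, a cutoff $\omega(x,r)$, and $U=(1-\omega_1)u_j$, where $\omega_1$ is a cutoff equal to one near $\operatorname{supp}\omega$. Coercivity follows from Korn's inequality. We find that $u_j$ and $\nabla u_j$ extend holomorphically in $x$ to a fixed neighborhood of $\overline B_{b_0/2}$, with values in $L^2(-a_0/2,s)$ and with bounds polynomial in $\tau$.

For $r<r_0$, the difference $u_1-u_2$ solves the homogeneous equation. Let $\mathbf Y=(v,w,\PP v)$ be the associated triple for \eqref{system} with $\varphi=0$. By that system, $\mathbf Y$ is polynomially bounded on a slightly smaller neighborhood, uniformly for $-a_0/2<r<r_0$. By Lemma \ref{cap}, there is a level in $(-a_0/2,-a_0/4)$ at which its norm in $L^2(B_{b_0/2})$ is $O(\tau^ne^{-T\tau})$.

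The two constants theorem transfers this smallness to a fixed complex polydisc, with $T$ multiplied by a fixed positive factor. Lemma \ref{ovs} then carries it a fixed distance downwards, on the polydisc of half the radius and at the cost of a factor $e^{C\tau}$. We alternate these two steps. The number of steps needed to reach $r_0$ is bounded independently of $r_0$. Hence, for some $\alpha_0>0$ and $C_0$ independent of $F$, $T$ and $r_0$,
\[
\|u_1-u_2\|_{H^1(V_1)}=O(e^{(C_0-\alpha_0T)\tau}),\qquad V_1=\Psi(B_{b_0/2}\times(-a_0/4,r_0)).
\]
By Lemma \ref{PL}, $G_1-G_2$ is $(\alpha_0T-C_0)$-small on $H^1(V_0)'\times H^1(V_1)'$.

Now take sources of the same type on $V_1$. By the symmetry of $G_j$, the difference $u_1-u_2$ is again small on the cap. We repeat the argument with the radii of the discs halved. It remains to take $T$ large.
\end{proof}

\begin{lem}\label{tomodel}
Suppose that the media coincide on $V=\Psi(B_{b_1}\times(-a_1,r_0))$, where $a_1,b_1>0$, and that $G_1-G_2$ is $T$-small on $V$ for some $T>0$. Then the hypothesis of Proposition \ref{local} holds at the depth $r_0$.
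\end{lem}
\begin{proof}
Translate so that $r_0=0$, and take $3a'<\min\{a/2,b_1\}$. Let $\tau$ be real, and let $u_j$ be the model solution in $\{r>0\}$ with Dirichlet datum $h_j\in C_0^\infty(B_{a'})$. Choose a cutoff $\theta$ that equals one on $B_{2a'}\times[0,a']$ and is supported in $B_{3a'}\times[0,2a')$. Coercivity is preserved under conjugation by $e^{c\tau\phi}$, for Lipschitz $\phi$ and small $c$. So $u_j=O(e^{-c\tau})$ in $H^1$ on the set where $\theta\ne1$.

Define $v_j=\theta u_j$ for $r>0$. For $r<0$, let $v_j$ be $h_j(x)$ times a cutoff in $r$ that keeps it inside $V$. With $\EE_V$ denoting the common form on $V$, put
\[
F_j(\phi)=\EE_V(v_j,\phi)+\Lambda_j^+(h_j,\theta\phi|_{r=0}).
\]
Then $F_j$ is polynomially bounded in $H^1(V)'$, and $\EE_j(v_j,\cdot)=F_j+O(e^{-c\tau})$. Therefore
\[
(\Lambda_1^+-\Lambda_2^+)(h_1,h_2)=F_1(v_2)-F_2(v_1)=(G_2-G_1)(F_1,F_2)+O(e^{-c\tau/2}).
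\]
The constant $c$ does not depend on $h_1,h_2$, so Lemma \ref{PL} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), Lemmas \ref{cap} and \ref{tomodel} allow us to apply Proposition \ref{local} with $r_0=0$. So the media coincide for small $x$ and small $r\ge0$. By analyticity in $x$, they coincide in some $D_s$.

For (ii), let $r_0$ be the largest number in $[0,s]$ such that the media coincide in $D_{r_0}$. If $r_0<s$, then Lemmas \ref{continuation} and \ref{tomodel} allow us to apply Proposition \ref{local} at the depth $r_0$. As in (i), the media then coincide down to a larger depth. This is a contradiction, so $r_0=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
By Theorem \ref{main}, the media agree on a nonempty open subset of each $\Gamma_r$, and hence on all of it. For the ball, take a radial column below a small part of $\Sigma$, of any length less than the radius, and let the $\Gamma_r$ be the concentric spheres.
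\end{proof}

\appendix
\section{Facts on analytic functions}\label{app}

The results of this appendix are standard in substance. We also use the \emph{two constants theorem} in the following form. If a holomorphic function on a domain in $\mathbb C^2$ is bounded by $A$, and its $L^2$ norm on a real disc in that domain is at most $\eta\le A$, then on each compact subset it is bounded by $CA^{1-\alpha_0}\eta^{\alpha_0}$. Here $C$ and $\alpha_0>0$ depend only on the sets involved.

\begin{lem}\label{PL}
Let $\mathsf h(\tau)$, $\re\tau\ge1$, be a holomorphic, polynomially bounded family of bilinear forms on a pair of normed spaces. Suppose that $\mathsf h(\tau)(F,F')=O(e^{-T'\tau})$ as $\tau\to+\infty$, for each $T'<T$ and all $F,F'$ in dense subsets. Then $\mathsf h$ is $T$-small.
\end{lem}
\begin{proof}
The function $\tau^{-n}e^{T'\tau}\mathsf h(\tau)(F,F')$ has exponential type. It is bounded on the real half line, and bounded by $Ce^T\|F\|\|F'\|$ on the line $\re\tau=1$. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded. So it is bounded by its supremum on that line. Let $T'\to T$.
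\end{proof}

The next lemma uses the parameter trick of Angenent \cite{An}. Let $Q\subset\R^2\times\R$ be open, $R\ge1$ and $\mathsf Dv=(v,R^{-1}\nabla v)$. Let $\omega$ be a smooth real function with bounded gradient, such that $\Theta_z(x,r)=(x+z\omega(x,r),r)$ is a diffeomorphism of $Q$ for small $z\in\R^2$.

\begin{lem}\label{analytic}
Let $\mathsf b(v,\tilde v)=\int_Q\mathcal A\,\mathsf Dv\cdot\mathsf D\tilde v$ satisfy $|\mathsf b(v,\bar v)|\ge\sigma\|\mathsf Dv\|_2^2$ on $H_0^1(Q)$, where $0<\sigma\le1$. Suppose that $v-U\in H_0^1(Q)$ and $\mathsf b(v,\tilde v)=\int F\cdot\tilde v$ for all $\tilde v\in H_0^1(Q)$. Assume that $\mathcal A\circ\Theta_z$, $U\circ\Theta_z$ and $F\circ\Theta_z$ extend holomorphically to $|z|<z_0$, with values in $L^\infty$, $H^1$ and $L^2$, and that the first is bounded by $C_1$. Then, for $0<d\le c\sigma$ and all multi-indices $\kappa$,
\[
\|\pr_x^\kappa\mathsf Dv\|_{L^2(\operatorname{int}\{\omega=1\})}\le C\sigma^{-1}|\kappa|!\,d^{-|\kappa|}\sup_{|z|\le2d}\big(\|\mathsf D(U\circ\Theta_z)\|_2+\|F\circ\Theta_z\|_2\big).
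\]
The constants $c,C$ depend only on $z_0$, $C_1$ and $\sup|\nabla\omega|$.
\end{lem}
\begin{proof}
For real $z$, a change of variables shows that $v\circ\Theta_z$ solves a problem of the same type. Its form is holomorphic in $z$ and differs from $\mathsf b$ by $O(|z|)$ in the norm given by $\mathsf D$. For complex $|z|\le2c\sigma$, this form satisfies the lower bound with $\sigma/2$. By the Lax--Milgram lemma, $v\circ\Theta_z$ extends holomorphically, with the corresponding bound. In the interior of $\{\omega=1\}$, its $z$-derivatives at $0$ are the $x$-derivatives of $v$. Apply Cauchy's estimates.
\end{proof}

\begin{lem}\label{tail}
There is an absolute constant $c_0>0$ with the following property. Let $g\in L^2(\R^2)$ take values in a Hilbert space, and let $0<d\le b$. If $\|\pr^\kappa g\|_{L^2(B_{4b})}\le A|\kappa|!\,d^{-|\kappa|}$ for all $\kappa$, then for all $t>0$
\[
\|(1-E_t)g\|\le CAe^{-c_0dt}+\|g\|_{L^2(|x|>3b)}.
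\]
\end{lem}
\begin{proof}
For each $n$ there is $\theta_n\in C_0^\infty(B_{4b})$, with $0\le\theta_n\le1$ and $\theta_n=1$ on $B_{3b}$, such that $|\pr^\kappa\theta_n|\le(Cn/b)^{|\kappa|}$ for $|\kappa|\le n$; see \cite[Theorem 1.4.2]{Ho}. By Leibniz's rule and Plancherel's theorem, $\|(1-E_t)(\theta_ng)\|\le A(C'n/(dt))^n$. Take $n=\lfloor dt/(eC')\rfloor$.
\end{proof}

The last lemma is Ovsyannikov's theorem with a parameter; compare \cite{Tr}.

\begin{lem}\label{ovs}
Consider $\mathbf Y'=\mathsf B^\alpha\pr_\alpha\mathbf Y+\mathsf B^0\mathbf Y$. Let the coefficients be measurable in $r$ and holomorphic in $x$ on a polydisc of radius $2d$, with $|\mathsf B^\alpha|\le C_1$ and $|\mathsf B^0|\le C_1R$. Prescribe at $r=r_1$ holomorphic data bounded by one. For $|r-r_1|\le cd$ there is a unique bounded holomorphic solution on the concentric polydisc of radius $d$, and $|\mathbf Y|\le Ce^{CR|r-r_1|}$. It depends holomorphically on any parameter on which the coefficients and the data do.
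\end{lem}
\begin{proof}
Using Cauchy's estimate $n$ times with the step $d/n$, we bound the $n$th term of the Picard series by
\[
(2C_1n/d+C_1R)^n\frac{|r-r_1|^n}{n!}\le\Big(\frac{4eC_1|r-r_1|}d\Big)^n+\frac{(2C_1R|r-r_1|)^n}{n!}.
\]
This gives existence, the bound and the dependence on parameters. The same estimate on a smaller polydisc, used over short intervals and followed by analytic continuation, gives uniqueness.
\end{proof}

\end{document}
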